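# Finite-Temperature Line Shape of a Resonant Collective Excitation of a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the response of a collective mode of a trapped Bose gas at a resonance with two thermally populated modes, where the perturbative frequency shift diverges. We start from the $N$-body Gibbs state with a smooth mean-field interaction, at any fixed $T/T_c<1$. The result is exact as $N\to\infty$ for times of order $(N/T)^{1/2}$. The two sharp frequencies predicted by Hartree-Fock-Bogoliubov and second-order theories turn out not to exist. The line is continuous, and we give it as an explicit quadrature. When the thermal pair lies far above the mode, the line is a single cusp at the unshifted frequency.

---

The temperature dependence of the collective excitations of trapped condensates, measured at JILA [1], is a standard test of finite-temperature theories of the Bose gas. Since the spectrum in a trap is discrete, the frequency $\omega_0$ of a collective mode can coincide with the difference $\omega_2-\omega_1$ of two thermally populated modes. Thermal effects are strongest at such a resonance, and perturbation theory is least reliable there.

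Olshanii [2] obtained the frequency shift to first order in the thermal density. Treating a resonant pair in the Hartree-Fock-Bogoliubov (HFB) approximation, he found sharp "normal" and "inverted" branches. Second-order theories were developed in [3], and discrete resonances were studied in [4]. The finite-size theory [5] sums all transitions and keeps the denominators finite through the experimental resolution. In all these works the pair enters through its mean occupations, and one resonance produces two poles (see also [6], where this form models a whole band of transitions). Simulations [7] go further but give no formula.

Rigorous results exist for the low-lying spectrum [8], for equilibrium at $T\sim T_c$ [9], and for the evolution over times of order one after release from the trap [10]. Time correlations at bounded times are known in the classical-field scaling near the transition [11]. None of these works resolves a thermal resonance.

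Here we first derive the resonant response from the many-body Hamiltonian, with no model for the thermal cloud and with a finite fraction of the atoms uncondensed. We then evaluate it, compare it with the HFB prediction, and show that our assumptions can be met.

Let $N$ bosons be described by ($\hbar=M=k_B=1$)

$$H=\sum_i\Big[\frac{p_i^2}{2}+V_{\rm trap}(\mathbf r_i)\Big]+\frac1N\sum_{i<j}v(\mathbf r_i-\mathbf r_j).\tag{1}$$

The trap is harmonic, with frequencies $\Omega_{1,2,3}>0$. The interaction is $v=w*w$, where $w$ is a real even Schwartz function, for example a Gaussian. Brackets denote averages in $\rho=e^{-\beta H}/Z$, $\beta=1/T$. We let $N\to\infty$ with $T/T_c$ tending to a limit in $(0,1)$, where $T_c^3=N\Omega_1\Omega_2\Omega_3/\zeta(3)$. The trap and $w$ may depend on $N$, provided they converge. The small parameter is $\epsilon=(T/N)^{1/2}$, which is of order $1/T\sim N^{-1/3}$. Constants $C$ do not depend on $N$.

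As a reference we use the canonical ideal gas with one-body Hamiltonian $h=p^2/2+V_{\rm trap}+v*\varrho/N-\mu$. Here $\varrho$ is the density of this same gas, and $\mu$ sets the lowest level to zero. Such an $h$ exists: let $F[\sigma]$ be the free energy of the ideal gas in the potential $V_{\rm trap}+w*\sigma$, and maximize the strictly concave functional $F[\sigma]-N\|\sigma\|_2^2/2$.

For a one-body operator $A$ write $d\Gamma(A)=\sum_iA_i$ and

$$X(A)=\beta\,[\,d\Gamma(A)-\langle d\Gamma(A)\rangle_{\rm id}\,].$$

With $w_s(\mathbf r)=w(\mathbf r-\mathbf s)$ we have, up to a constant,

$$H=H_{\rm id}+W,\qquad H_{\rm id}=d\Gamma(h),\qquad W=\frac{T^2}{2N}\int X(w_s)^2\,d^3s\ge0.\tag{2}$$

Let $\Phi$ be the ground state of $h$, $P=|\Phi\rangle\langle\Phi|$ and $Q=1-P$. The potential $v*\varrho/N$ and its derivatives are bounded uniformly in $N$. Hence the levels $e_k$ of $h$ lie within a bounded distance of the oscillator levels, and by compactness the gap $e_1$ stays open.

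In the ideal gas the excited occupations are independent geometric variables with means $\gamma_k=(e^{\beta e_k}-1)^{-1}$, conditioned on their sum being at most $N$. We have $\sum\gamma_k\simeq N(T/T_c)^3$ and $\sum\gamma_k(1+\gamma_k)=O(N)$. The condition therefore holds with probability tending to one, and imposing it at most doubles the mean of a positive quantity. The condensate fraction $\nu=N_c/N$ tends to $1-(T/T_c)^3$. Eliminating the condensate occupation by number conservation, we find for Hermitian $A$

$$T^2\langle X(A)^2\rangle_{\rm id}\le C\Big[\sum_{k\ge1}\gamma_k(1+\gamma_k)(A^2)_{kk}+NT\|QA\Phi\|^2+NA_{00}^2\Big].\tag{3}$$

Since $\gamma_k(1+\gamma_k)\le T^2/e_k^2$, this gives

$$\langle X(A)^2\rangle_{\rm id}\le C\,[A]^2,\qquad [A]\doteq\|(h+1)^{-1}A\|_{\rm HS}+\frac{\|QA\Phi\|}{\epsilon}+\frac{\sqrt N}{T}|A_{00}|.\tag{4}$$

In three dimensions the Hilbert-Schmidt norm in (4) is at most $C\|u\|_2$ when $A$ is multiplication by $u$.

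Integrating (3) for $A=w_s$ over $s$, with $\int w_s^2\,d^3s=v(0)$, we get $\beta\langle W\rangle_{\rm id}\le C$. The Gibbs variational principle then gives $Z\ge e^{-C}Z_{\rm id}$, and the entropy of $\rho$ relative to the ideal state is at most $C$. Relative entropy decreases under measurement, so every projector $\mathcal P$ obeys

$$\langle\mathcal P\rangle\le C/\ln(1/\langle\mathcal P\rangle_{\rm id}).\tag{5}$$

Thus a quantity that is small in probability in the ideal gas is also small in probability in the interacting gas. (For related uses of relative entropy and double commutators see [9,12].)

We also need high moments in the interacting state. Call a sequence of operators $A$ *admissible* if the following hold uniformly in $N$:

- $A$ is multiplication by a function bounded in $L^2$ and with bounded derivatives of all orders, plus a fixed number of terms $|f\rangle\langle g|$ with $f,g$ bounded in Schwartz space.
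- $[\,\cdot\,]$ is bounded on the Hermitian and anti-Hermitian parts of $A$.

Then $[A,[A,h]]$ is bounded. We claim that, for Hermitian admissible $A$ and a small constant $c_0$,

$$\langle e^{X(A)}\rangle\le C\quad\text{if}\quad \|A\|+[A]\le c_0,\quad\|[A,[A,h]]\|\le1.\tag{6}$$

To see this, put $X=X(A)$ and $Y(\sigma)=e^{\sigma X}e^{-\sigma\beta H}$ for $0\le\sigma\le1$. Then $Y'=(X-\beta H_\sigma)Y$, where $H_\sigma=e^{\sigma X}He^{-\sigma X}$. This conjugation acts on each particle by $e^{\sigma\beta A}$, and its first-order term is anti-Hermitian. The Hermitian part of each one-body term therefore changes by $O(\beta^2)$, and that of each pair term by $O(\beta^2/N)$. Hence

$$\beta\,{\rm Re}\,H_\sigma\ge\beta H-CN\beta^3\ge\beta H-C.$$

Apply Gronwall's inequality on the $k$-th exterior power of the Hilbert space. The product of the $k$ largest singular values of $Y(1)$ is then at most the product of the $k$ largest eigenvalues of $e^{X-\beta H+C}$. Inequalities between all such products imply the inequality between the sums. With $W\ge0$ this yields

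$${\rm Tr}\,e^Xe^{-\beta H}\le e^C\,{\rm Tr}\,e^{X-\beta H}\le e^C\,{\rm Tr}\,e^{X-\beta H_{\rm id}}.$$

The function $\ln{\rm Tr}\,e^{\sigma X-\beta H_{\rm id}}$ has zero derivative at $\sigma=0$. Its second derivative is at most the variance of $X$ in the ideal gas of $h-\sigma A$. That operator has a gap, and its ground state differs from $\Phi$ by $O(\|QA\Phi\|)$. So (4) bounds this variance too, and $Z\ge e^{-C}Z_{\rm id}$ completes the proof of (6).

The commutator of two admissible operators is admissible and of finite rank, and $[A,B]_{00}=O(\epsilon^2)$. Hence $\langle d\Gamma([A,B])\rangle_{\rm id}=O(T)$, and

$$[X(A),X(B)]=T^{-1}\big[X([A,B])+O(1)\big].\tag{7}$$

An ordered product of $X$'s is a symmetrized product plus commutator terms. A symmetrized product is a linear combination of powers of Hermitian $X$'s. By (6), therefore, every polynomial in admissible $X$'s has a bounded mean. From now on $O(\eta)$ denotes $\eta$ times such a polynomial, or times an absolutely convergent integral of such polynomials over $s$.

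For any countable family of admissible operators, all mixed moments converge along a subsequence. By (6) and (7) the limits are the moments of ordinary commuting random variables. We denote their average by $\mathbb E$. The final answer will not depend on the subsequence.

Let us turn to the dynamics. For a Schwartz function $f\perp\Phi$ we use the number-conserving operator [13]

$$c(f)=\frac{a^\dagger(\Phi)a(f)}{\sqrt{N_cT}}=X\big(\sqrt{T/N_c}\,|\Phi\rangle\langle f|\big).$$

It is $O(1)$, and by (6) its limit has $L^p$ norm at most $C_p\|f\|_2$. The condensate number fluctuation $y=X(P)$ is $O(\sqrt T)$. Put

$$m_s=\langle\Phi,w_s\Phi\rangle,\quad g_s=Qw_s\Phi,\quad \hat w_s=Q(w_s-m_s)Q,\quad S_s=c(g_s)+c^\dagger(g_s).$$

The following identities are exact:

$$\begin{aligned}[d\Gamma(A),H]&=d\Gamma([A,h])+\frac{T}{2N}\int\{d\Gamma([A,w_s]),X(w_s)\}\,d^3s,\\ X(w_s)&=\sqrt{N_c/T}\,S_s+X(Qw_sQ)+m_sy,\\ d\Gamma([\,|\Phi\rangle\langle f|,w_s])&=\sqrt{N_cT}\,c(\hat w_sf)+\langle f,g_s\rangle(N_c+Ty)-a^\dagger(g_s)a(f).\end{aligned}$$

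The functions $g_s$ and $\hat w_sf$ decay rapidly in $s$, and $a^\dagger(g_s)a(f)=O(T)$. Multiplying out, we obtain

$$\begin{aligned}[c(f),H]={}&c(hf)+\nu\int\langle f,g_s\rangle S_s\,d^3s\\&+\epsilon\sqrt\nu\int\Big\{c(\hat w_sf)S_s+\langle f,g_s\rangle\big[X(Qw_sQ)+m_sy\big]\Big\}d^3s+O(\epsilon/\sqrt T),\end{aligned}\tag{8}$$

$$[y,H]=\nu\int\big[c(g_s)-c^\dagger(g_s)\big]S_s\,d^3s+O(1/\sqrt T).\tag{9}$$

Equation (8) has the form of Hamilton's equation for a classical field $\psi\perp\Phi$ with energy $H_2+\epsilon H_3$, where

$$H_2=\langle\psi,h\psi\rangle+\frac\nu2\int S_s^2\,d^3s,\qquad H_3=\sqrt\nu\int S_s\langle\psi,\hat w_s\psi\rangle\,d^3s.\tag{10}$$

In this correspondence $c(f)\to\langle f,\psi\rangle$ and $y\to-\|\psi\|^2$.

The Bogoliubov expansion $\psi=\sum_j(U_jz_j+V_j^*z_j^*)$, with $\|U_j\|^2-\|V_j\|^2=1$, gives $H_2=\sum_j\omega_j^N|z_j|^2$. The corresponding operators are

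$$\hat z_j=c(U_j)-c^\dagger(V_j^*),\qquad b_j=\sqrt T\,\hat z_j,$$

and $[b_j,b_k^\dagger]=\delta_{jk}+o(1)$.

By elliptic regularity each mode function is bounded in Schwartz space uniformly in $N$. We choose the modes so that they converge, passing to a subsequence if necessary, and write $\omega_j=\lim\omega_j^N$. The uncondensed atoms contribute at most $CT^2/N$ to $v*\varrho/N$, by $\gamma_k\le T^2/e_k^2$ and the Hilbert-Schmidt bound after (4). The limit is therefore the zero-temperature Bogoliubov problem with interaction $\nu v$.

The equilibrium statistics of the modes follow from (8). For any bounded $B$,

$$\frac{d}{d\sigma}{\rm Tr}(\rho^{1-\sigma}\hat z_j\rho^\sigma B)=-\beta\,{\rm Tr}(\rho^{1-\sigma}[\hat z_j,H]\rho^\sigma B).$$

Also $|{\rm Tr}(\rho^{1-\sigma}A\rho^\sigma B)|\le\|A\|_\rho\|B\|_\rho$, where $\|A\|_\rho^2=\langle A^\dagger A+AA^\dagger\rangle$. Since $[\hat z_j,H]=\omega_j\hat z_j+o(1)$, integration over $0\le\sigma\le1$ gives

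$$T\langle[\hat z_j,B]\rangle=\omega_j\langle\hat z_jB\rangle+o(1)\,\|B\|_\rho.\tag{11}$$

For a polynomial $B$ in the amplitudes, the limit of (11) is $\mathbb E\,\partial B/\partial z_j^*=\omega_j\,\mathbb E\,z_jB$. This recursion and its conjugate fix all moments. The limit amplitudes $z_j$ are thus independent complex Gaussians with $\mathbb E|z_j|^2=n_j\doteq1/\omega_j$.

Next we treat the terms of order $\epsilon$. The large variable $y$ enters $[\hat z_j,H]$ as $\epsilon\alpha_jy$, with $\alpha_j=\sqrt\nu\int\langle U_j+V_j,g_s\rangle m_s\,d^3s$. We remove it by setting $\tilde z_j=\hat z_j+\epsilon\alpha_jy/\omega_j^N$, which differs from $\hat z_j$ by $O(1/\sqrt T)$. Equations (8) and (9) give

$$[\tilde z_j,H]=\omega_j^N\tilde z_j+\epsilon R_j+o(\epsilon),\qquad R_j=O(1).\tag{12}$$

The operator $R_j$ consists of terms bilinear in $c,c^\dagger$ and of one term $X(Qu_jQ)$, where $u_j=\sqrt\nu\int\langle U_j+V_j,g_s\rangle w_s\,d^3s$ is a Schwartz function.

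In the limit, $R_j$ is a constant plus a quadratic series in the $z$'s and $z^*$'s that converges in every $L^p$. For the bilinear terms this follows from completeness of the Bogoliubov modes and the bound $C_p\|f\|_2$.

For the last term, let $\Pi_n$ project onto the lowest $n$ excited levels of $h$. For $f,g\perp\Phi$ we have exactly

$$c^\dagger(g)c(f)=a^\dagger(g)a(f)\,(N_c+Ty+1)/(N_cT).$$

So $X(\Pi_nu_j\Pi_n)$ tends to a quadratic form in Gaussian variables plus a constant. Moreover $[Qu_jQ-\Pi_nu_j\Pi_n]\to0$ as $n\to\infty$, because $(h+1)^{-1}u_j$ is Hilbert-Schmidt. By (4) and (5), these forms converge in probability to the limit of $X(Qu_jQ)$. For Gaussian polynomials of bounded degree, convergence in probability implies convergence in every $L^p$, $p<\infty$ [14]. The Wick-ordered monomial expansion of $R_j$ then converges in $L^2$ by orthogonality, and so in every $L^p$. This step accounts for all the hot atoms.

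A monomial in the amplitudes oscillates under $H_2$ at a definite frequency $\omega$. The right side of (9) is $-i\,d\|\psi\|^2/dt$ under $H_2$. Each monomial therefore appears in it with $\omega$ times its coefficient in $-\|\psi\|^2$. At $\omega=\omega_j$ the correction $\alpha_j[y,H]/\omega_j$ restores exactly the term that we removed. Hence *the monomials of frequency $\omega_j$ have the same coefficients in $R_j$ as in $\partial H_3/\partial z_j^*$.*

Suppose now that three distinct modes, labelled 0, 1 and 2, are tuned to resonance:

$$(\omega_2^N-\omega_0^N-\omega_1^N)/\epsilon\to\delta\in\mathbb R.\tag{13}$$

Let $\Lambda\neq0$ be the limiting coefficient of $z_2^*z_0z_1$ in $H_3$, made positive by a choice of phases. We assume that the triad is *isolated*. This means that no other zero-frequency monomial containing one of these modes, apart from the conjugate one, has a nonzero coefficient in the limit of $H_3$. Only exact coincidences are excluded, and near resonances may be arbitrarily dense.

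For $j=0,1,2$, truncate the series for $R_j$ so that the remainder has $L^4$ norm below a given $\eta$. Let $r_{jm}$ be the coefficients of the retained monomials $m$ with frequencies $\omega_m\ne\omega_j$, including the constant. Define

$$Z_j=\tilde z_j-\epsilon\sum_m\frac{r_{jm}\,m(\hat z)}{\omega_m-\omega_j}.$$

The sum is finite, so $Z_j-\hat z_j=o(1)$. Since $[m(\hat z),H]=\omega_m m(\hat z)+o(1)$, the nonresonant terms cancel in $[Z_j,H]$. Measure time by $\tau=\epsilon t$, in the frame rotating at $\omega_0^N$, $\omega_1^N$ and $\omega_0^N+\omega_1^N$. Up to errors of limiting $L^4$ norm below $\eta$, the $Z_j$ then obey

$$i\dot z_0=\Lambda z_1^*z_2,\qquad i\dot z_1=\Lambda z_0^*z_2,\qquad i\dot z_2=\delta z_2+\Lambda z_0z_1.\tag{14}$$

The flow (14) conserves phase volume and $\sum\omega_j|z_j|^2$. It is therefore global and preserves the Gaussian measure, and its generator $\mathcal L=i\,d/d\tau$ is self-adjoint. Smooth compactly supported functions are dense and invariant under the flow, so they form a core [15]. Their Hermite expansions converge in the graph norm, so polynomials form a core as well. We need only functions that transform like $z_0$ under the two phase symmetries of (14).

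The quantum generator $\mathcal L_N=([\,\cdot\,,H]-\omega_0^N)/\epsilon$ is self-adjoint for the scalar product $(A,B)=\langle BA^\dagger\rangle$. Given a nonreal $\vartheta$ and $\eta'>0$, choose a polynomial $F$ with $\|(\mathcal L-\vartheta)F-z_0\|<\eta'$. The Leibniz rule, (7) and Hölder's inequality give

$$\|\mathcal L_NF(Z)-(\mathcal LF)(\hat z)\|\le C_F\,\eta+o(1).$$

For small $\eta$ and large $N$, therefore, $F(Z)$ equals $(\mathcal L_N-\vartheta)^{-1}\hat z_0$ within $2\eta'/|{\rm Im}\,\vartheta|$. It follows that

$$(\hat z_0,(\mathcal L_N-\vartheta)^{-1}\hat z_0)\to\mathbb E\,z_0^*(\mathcal L-\vartheta)^{-1}z_0 .$$

The total masses of the spectral measures also converge. The measures thus converge weakly, and their Fourier transforms converge locally uniformly. Finally, (11) with $B=\hat z_0^\dagger(-t)$ converts the correlation function into the response function, uniformly in $t$. We arrive at

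$$e^{i\omega_0^Nt}\,\langle[b_0(t),b_0^\dagger]\rangle=\int\mathcal I(\xi)\,e^{-i\xi\epsilon t}\,d\xi+o(1),\qquad \int\mathcal I(\xi)\,e^{-i\xi\tau}d\xi\doteq\frac{\mathbb E\,z_0(\tau)z_0^*(0)}{n_0}.\tag{15}$$

Equation (15) is our main result. For the Hamiltonian (1) and an isolated triad obeying (13), it holds uniformly for $|t|\le C/\epsilon$, with any $C$. The amplitudes on the right solve (14) with independent Gaussian initial values of variances $n_j$. The function $\mathcal I(\xi)$ is the line shape at the frequency $\omega_0^N+\epsilon\xi$.

The same proof covers any finite set of modes closed under resonances, provided each detuning divided by $\epsilon$ converges. A mode that takes part in no resonance has $\mathcal I(\xi)=\delta(\xi)$.

To evaluate $\mathcal I$ we use the known elliptic solution of the three-wave equations [16]. Put $q=|z_2|^2$. The conserved quantities are

$$J_0=|z_0|^2+q,\qquad J_1=|z_1|^2+q,\qquad E=\delta q+2\Lambda\,{\rm Re}\,z_2^*z_0z_1,$$

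and the motion obeys

$$\dot q^2=p(q)\doteq4\Lambda^2q(J_0-q)(J_1-q)-(E-\delta q)^2,\qquad \frac{i\dot z_0}{z_0}=f(q)-\frac{i\dot q}{2(J_0-q)},\tag{16}$$

where $f(q)=(E-\delta q)/[2(J_0-q)]$. Let $q_1<q_2<q_3$ be the roots of $p$, and define

$$\Theta=2\int_{q_1}^{q_2}\frac{dq}{\sqrt p},\qquad \xi_n=\frac{2}{\Theta}\Big[\pi n+\int_{q_1}^{q_2}\frac{f\,dq}{\sqrt p}\Big],$$

$$\Theta'=\int_{-\infty}^{q_1}\frac{dq}{\sqrt{-p}},\qquad \xi_*=\frac1{\Theta'}\int_{-\infty}^{q_1}\frac{f\,dq}{\sqrt{-p}}.$$

The function $q(\tau)$ has periods $\Theta$ and $2i\Theta'$, and $z_0=\sum_nC_ne^{-i\xi_n\tau}$.

Take $q(0)=q_1$. By (16), $\dot z_0/z_0$ is elliptic, with residue $-1$ at $\tau=i\Theta'$ and $+1$ at one other point of the period cell. So $z_0$ is meromorphic, with one simple pole per cell. Integrating (16) along the imaginary axis shows that the residue has modulus $e^{\xi_*\Theta'}/\Lambda$, and that $z_0(\tau+2i\Theta')=-e^{2\xi_*\Theta'}z_0(\tau)$. Integration of $z_0e^{i\xi_n\tau}$ around the cell then gives

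$$|C_n|=\frac{\pi}{\Lambda\Theta}\,{\rm sech}\,[\Theta'(\xi_n-\xi_*)].$$

After averaging over the angles, the Gaussian measure is $\omega_0\omega_1\omega_2\,e^{-\omega_0J_0-\omega_1J_1}(\Theta/2\pi)\,dJ_0\,dJ_1\,dE$. Hence

$$\mathcal I(\xi)=\frac{\pi\omega_0^2\omega_1\omega_2}{2\Lambda^2}\int dJ_0\,dJ_1\,dE\;\frac{e^{-\omega_0J_0-\omega_1J_1}}{\Theta\cosh^2[\Theta'(\xi-\xi_*)]}\sum_{n\in\mathbb Z}\delta(\xi-\xi_n).\tag{17}$$

The integral runs over $J_0,J_1>0$ and over all $E$ allowed by (16).

Let us compare (17) with the earlier theories. Put $G^2=\Lambda^2(n_1-n_2)$. On the scale $\epsilon$, the normal branch of [2] and the one-pole second-order self-energy both give two sharp lines at the roots of $\xi(\xi-\delta)=G^2$. The inverted branch of [2] has $-G^2$ in place of $G^2$. From (14), however,

$$(\mathcal L^2-\delta\mathcal L-G^2)z_0=\Lambda^2\big(|z_1|^2-|z_2|^2-n_1+n_2\big)z_0 .$$

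The right side is orthogonal to $z_0$ and to $\mathcal Lz_0$. So $\mathcal I$ has the same first three moments as the HFB doublet. The next moment differs:

$$\int\big[\xi(\xi-\delta)-G^2\big]^2\,\mathcal I(\xi)\,d\xi=\Lambda^4(n_1^2+n_2^2)>G^4.\tag{18}$$

For the doublet the left side would be zero. The error is larger than the effect itself, and it survives as $N\to\infty$.

Two limits of (17) have simple forms. They are understood as weak limits of the distribution of $\xi/G$, and pass through the Gaussian average by dominated convergence.

First let $\omega_1/\omega_0\to0$ at fixed $\delta/G$. Then $z_1$ is constant on the time scale $1/G$, and the equations for $z_0$ and $z_2$ are linear. Their frequencies solve $\xi(\xi-\delta)=\Lambda^2|z_1|^2$ and carry the weights $(\xi-\delta)/(2\xi-\delta)$. Averaging over the exponential variable $|z_1|^2$ gives

$$\mathcal I(\xi)=\frac{|\xi-\delta|}{G^2}\,e^{-\xi(\xi-\delta)/G^2}\quad\text{for }\xi(\xi-\delta)>0,\tag{19}$$

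and zero elsewhere. At $\delta=0$ there are two peaks, at $\pm G/\sqrt2$, with widths comparable to their separation.

Second, let $\omega_0/\omega_1\to0$ at fixed $d=\delta\sqrt{\omega_0}/\Lambda$. This is the usual Landau situation of a low mode and a high thermal pair. The pair now oscillates rapidly in the slowly varying field $z_0$, at the Rabi frequency $\Omega_R=(\delta^2+4\Lambda^2|z_0|^2)^{1/2}$. There is one fast angle, and the averaging theorem [17] applies. The actions $A_\pm$ of the two dressed modes and $|z_0|$ stay constant, while $z_0$ rotates at

$$\xi=\Lambda^2(A_+-A_-)/\Omega_R.\tag{20}$$

In this limit the $A_\pm$ are independent exponential variables of mean $n_1$. Weighting with $r=|z_0|^2/n_0$, we find

$$\mathcal I(\xi)=\frac1{2G}\int_0^\infty dr\;r\,e^{-r}\sqrt{d^2+4r}\;\exp\Big[-\frac{|\xi|}{G}\sqrt{d^2+4r}\Big].\tag{21}$$

This function decreases strictly with $|\xi|$. At exact resonance the mode does not split at all. The line has a cusp of height $3\sqrt\pi/(4G)$ at the unshifted frequency, where HFB theory places no weight.

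For general parameters $\mathcal I$ has no sharp component either. With continuously chosen labels, each $\xi_n$ is real-analytic on each of the connected regions $J_0<J_1$ and $J_0>J_1$. None of these functions is constant:

- As $J_0\to0$, they tend to $\delta/2+(n-\tfrac12)(\delta^2+4\Lambda^2J_1)^{1/2}$.
- As $J_1\to0$, they tend to $n(\delta^2+4\Lambda^2J_0)^{1/2}$, and the branch $n=0$ varies as in (20).

A nonconstant analytic function has a nonzero gradient almost everywhere, so (17) is absolutely continuous. The limiting response (15) therefore decays to zero as $\tau\to\infty$.

The choice of the pair is restricted by Kohn's theorem. The energy (10) is the expansion of the Hartree energy in the field $(\nu-\epsilon^2\|\psi\|^2)^{1/2}\Phi+\epsilon\psi$. The center-of-mass amplitude of this field oscillates exactly at a trap frequency, and it is proportional to a dipole amplitude plus $\epsilon$ times quadratic terms. As the construction of $Z_j$ shows, such terms cannot cancel a resonant monomial. Hence $\Lambda=0$ for every resonant triad that contains a dipole mode. The lower member $\{n=0,m=-1\}$ of the pair used in [2] is a dipole mode, so that coupling vanishes when the resonance is reached.

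It remains to show that isolated triads with $\Lambda\ne0$ exist. Take rationally independent $\Omega_\alpha$, and replace $v$ by $gv$ with small $g$. Let the Fourier transform $\tilde v$ be $e^{-k^2}$ times an even function that is bounded below by a positive constant and has bounded derivatives of all orders. The modes carry oscillator labels $\mathbf n$. With $t_\alpha=k_\alpha^2/2\Omega_\alpha$ and Laguerre polynomials $L_n$,

$$\omega_{\mathbf n}=\mathbf n\cdot\boldsymbol\Omega+g\nu\int\frac{d^3k}{(2\pi)^3}\,\tilde v\,e^{-t_1-t_2-t_3}\,p_{\mathbf n}+O(g^2),\qquad p_{\mathbf n}=\prod_\alpha L_{n_\alpha}(t_\alpha)+\prod_\alpha\frac{t_\alpha^{n_\alpha}}{n_\alpha!}-1 .$$

Choose the triad $(2,0,0)$, $(0,2,0)$, $(2,2,0)$. The polynomial $D=p_{220}-p_{200}-p_{020}$ has leading term $t_1^2t_2^2/2$ and equals $-t_1^2/2$ at $t_2=0$. It changes sign, so the first-order detuning vanishes on a hyperplane that contains allowed $\tilde v$.

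Dipole modes are uncoupled, so the competing detunings are given by $p_{\mathbf j+\mathbf l}-p_{\mathbf j}-p_{\mathbf l}$ with $|\mathbf j|,|\mathbf l|\ge2$, where $|\mathbf j|=j_1+j_2+j_3$. Put $\mathbf n=\mathbf j+\mathbf l$. The leading part of such a polynomial is a nonzero multiple of $t^{\mathbf n}$ for even $|\mathbf n|$, and of $\sum_\alpha n_\alpha^2t^{\mathbf n}/t_\alpha$ for odd $|\mathbf n|$. The only competitor that could be proportional to $D$ is therefore $\mathbf j=\mathbf l=(1,1,0)$. It has the same leading term as $D$ but equals $+t_1^2/2$ at $t_2=0$, so it is not proportional to $D$. The same is true of $[t_1^2L_2(t_2)+t_2^2L_2(t_1)]/2$, which gives $\Lambda$ to first order.

By Baire's theorem, a generic $\tilde v$ in the hyperplane makes $\Lambda$ and all competing detunings nonzero to first order. The implicit function theorem continues this $\tilde v$ to an analytic curve $\tilde v_g$ on which our triad is exactly resonant. Along the curve the frequencies are analytic in $g$ [18], and no competing detuning vanishes identically. The triad is thus isolated for all but countably many small $g$. Its detuning changes sign across the curve, so an $N$-dependent adjustment of $v$ realizes any $\delta$ in (13).

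Our results lead to two conclusions. (a) A resonance with a thermal pair does not produce sharp shifted frequencies. It produces the continuous line (17), whose width is of order $(T/N)^{1/2}$, while nonresonant second-order shifts are of order $T/N$. (b) The mean-field description fails because the occupations of the resonant modes fluctuate by as much as their means, a mechanism known from the phase spreading of condensates [19]. In particular, inversion of the pair needs no driving: it is present in equilibrium with probability $n_2/(n_1+n_2)=\omega_1/(\omega_1+\omega_2)$.

Note that we have proved (15) for a smooth interaction in the mean-field scaling, without a rate of convergence. Contact interactions and bands of many overlapping resonances are not covered, and we make no quantitative comparison with the JILA data.
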